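\documentclass[12pt]{elsart}
\usepackage{amsfonts}
\usepackage{amsmath}
\def\she{{\tt SHERPA}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\begin{document}
\begin{frontmatter}
\title{Cluster Formation and Preconfinement at a Finite Number of Colours}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Cluster hadronization starts from light colour-singlet
quark--antiquark pairs, which the parton shower supplies in the limit
of infinitely many colours. Here this limit is removed. A rule based
on local singlet tests is shown to resolve any singlet state of zero
baryon number into clusters, with non-negative probabilities that sum
to one. For angular-ordered showers it is solved exactly, at a cost
linear in the number of branchings. For the three-colour soft-gluon
shower in electron--positron annihilation, the mean number of clusters
crossing a cell boundary is at most $6/5$ of its leading-colour value.
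At fixed coupling, the mean logarithm of the cluster mass is bounded
independently of the collision energy.
\end{abstract}
\end{frontmatter}

\section{Introduction}
Every simulated collider event has to pass from partons to hadrons.
The generator \she\ \cite{source} does this with an extension
\cite{WKS} of Webber's cluster model \cite{Webber}. The gluons left by
the shower are split into quark pairs, and each quark is joined with
the antiquark at the other end of its colour line. The resulting
singlets are light, however large the collision energy is. This is
preconfinement \cite{AV}. Both the pairing and the argument for small
masses rest on planar colour flow, i.e.\ on a large number of colours
$N$. In \cite{WKS}, corrections are modelled by a reconnection weight
proportional to $1/N^2$.

Two obstacles stand in the way of $N=3$. First, the $n!$ pairings of
$n$ quarks with $n$ antiquarks are not orthogonal, and for $n>N$ they
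are linearly dependent. A colour density matrix is therefore not a
probability distribution over pairings. Second, a prescription that
supplies such probabilities must still be shown to give light
clusters. An expansion in $1/N$ does not settle this, since the number
of partons grows without bound with the energy. Both problems have
become pressing now that soft-gluon evolution can be carried out
beyond leading colour \cite{CVolver,Charg,open}.

The closest earlier treatments are the following. Nagy and Soper
\cite{NS} define string states by orthogonalizing the colour basis of
the whole event; see \cite{HP} for the limits of such bases at finite
$N$. Gieseke et al.\ \cite{GKPS} obtain reconnection probabilities for
a few clusters by normalizing squared overlaps with colour flows.
Pl\"atzer \cite{Platzer} embeds hadronization in colour evolution.
Junction and rope models \cite{ropes,Bierlich} add $SU(3)$ multiplet
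weights to a leading-colour event. To our knowledge, no bound on
cluster masses has been derived for a full-colour shower. In this
contribution we give a local rule for cluster formation at any
$N\ge2$, solve it for angular-ordered showers, and prove such a bound
for the soft-gluon shower without angular ordering.

\section{Colour in Event Generators\label{basics}}
We follow an event from the highest scale downwards. The colour charge
of parton $i$ is $T_i^a$. The fundamental generators obey
${\rm tr}\,t^at^b=\delta^{ab}/2$, the adjoint ones are
$F^c_{ab}=-if^{cab}$, and $C_F=(N^2-1)/(2N)$. The hard process yields
$n_H$ partons with a density matrix $\rho_H$ supported on colour
singlets. It may contain all interferences of a multi-jet matrix
element, such as those used in merging \cite{CKKW}.

Two descriptions of the subsequent radiation will be used. If angles
are strongly ordered, each branching sees only the total charge of its
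parent. For given momenta, the colour state is then $\rho_H$ with a
binary tree of tensors $t^a$ and $f^{abc}$ attached to each hard
parton. We call this an {\it angular-ordered shower}.

Without angular ordering, all partons radiate coherently. Let parton
$i$ have four-velocity $x_i$. A soft gluon of velocity $y$ is emitted
by the operator
\begin{equation}
 J(y)\psi=\sum_aG^a(y)\psi\otimes|a\rangle,\qquad
 G^a(y)=\sum_iK_iT_i^a,\qquad K_i=K(x_i,y).
\end{equation}
The kernel $K$ is a bounded real vector whose polarization index is
always summed. The {\it soft shower} starts from a $q\bar q$ singlet
and evolves over a finite range of $t$ according to
\begin{equation}\label{master}
 \partial_t\rho=\int\mu_t(dy)
 \Big(J\rho J^\dagger-\tfrac12\{J^\dagger J,\rho\}\Big).
\end{equation}
The first term adds a gluon at $y$, and the positive measures $\mu_t$
have uniformly bounded total mass. This is the usual regulated form of
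full-colour soft-gluon evolution \cite{CVolver,open}, including
virtual colour exchange. A running coupling can be absorbed in $K$ or
$\mu_t$. Its leading-colour counterpart is the {\it dipole cascade}, in
which each dipole $(x,x')$ splits independently into $(x,y)$ and
$(y,x')$ at the rate
\begin{equation}\label{rate}
 \omega_t(x,x';dy)=\frac N2\,|K(x,y)-K(x',y)|^2\,\mu_t(dy).
\end{equation}
Averages over this cascade are written $\av{\cdots}_{\rm LC}$.

Our concrete example is the {\it eikonal kernel} at fixed coupling,
regulated by the gluon's constituent mass. Write
$y=(\cosh\eta,\vec n\sinh\eta)$. The primary quarks are back to back
with rapidity $Y$, which grows like $\ln E_{\rm cm}$. The gluons are
ordered in energy, with $\eta=Y-t$ falling from $Y$ to $0$. With
$\vec b=\vec n\tanh(\eta/2)$, take
$K_i=(\vec b-\vec n_i)/|\vec b-\vec n_i|^2$ and
$\mu_t=(\alpha_s/\pi^2)|\vec b|^2d\Omega$. Then (\ref{rate}) is the
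antenna pattern of two light-like sources,
\begin{equation}\label{eik}
 \omega_t=\bar\alpha\,\frac{d\Omega}{4\pi}\,
 \frac{(1-\vec n_i\cdot\vec n_j)\sinh^2\eta}
 {(\cosh\eta-\vec n\cdot\vec n_i\sinh\eta)
  (\cosh\eta-\vec n\cdot\vec n_j\sinh\eta)},
\end{equation}
where $\bar\alpha=\alpha_sN/\pi$.

When the shower ends, each gluon is split by
$|a\rangle\to\sqrt2\,t^a_{ij}$ into a quark and an antiquark that keep
its velocity. All quarks and antiquarks are now called
{\it constituents}. If two of them have velocities $x,x'$, their
relative rapidity $d$ is given by $\cosh d=x\cdot x'$. Their invariant
mass $M$ is at most $M_0\cosh(d/2)$, where $M_0$ is the sum of their
masses. Hence
\begin{equation}\label{mass}
 \ln(M^2/M_0^2)\le d .
\end{equation}
The sum of $d$ over all clusters is a form of the string length, or
$\lambda$ measure \cite{lambda}.

It remains to form clusters. A colour multiplet of constituents is
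labelled by its $U(N)$ highest weight, a list of integers
$w=(w_1\ge\dots\ge w_N)$ whose sum is the number of quarks minus the
number of antiquarks. Put $|w|=\sum_k|w_k|$. A quark has $|w|=1$, and a
pair in the adjoint has $|w|=2$. Let $P_{ij}$ project quark $i$ and
antiquark $j$ onto their singlet. A {\it test} is the two-outcome
measurement $\{P_{ij},1-P_{ij}\}$.

Choose a family of sets of constituents, called {\it cells}. Any two
cells must be nested or disjoint, and the whole event must be a cell.
The choice may depend on the momenta. A constituent that is not yet in
a cluster is {\it open}. Each cell $A$ is treated after its subcells,
by the following rule.
\begin{itemize}
\item[(a)] Measure the multiplet $w_A$ of the open constituents in $A$.
\item[(b)] List the open $q\bar q$ pairs in $A$, beginning with those
 that do not lie in a common smaller cell. Test them in cyclic order.
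 A pair found in a singlet becomes a cluster and is removed, and the
 list is updated.
\item[(c)] Stop when the number of open constituents in $A$ equals
 $r_A=|w_A|$.
\end{itemize}
A failed test changes the colour state, so repeating a test later is
useful. The idea of repeating charge measurements until they succeed
is borrowed from the forced measurements of anyons in \cite{BFN}. Like
every hadronization prescription, the rule is a model. Its
consequences below involve no expansion in $1/N$.

\section{Results\label{results}}
{\it 3.1\quad Results for a given event}: {\it the cluster
probabilities}\\[3mm]
We first fix the momenta and ask which pairings occur.
\\[2mm]
{\it 3.1.1\quad Arbitrary colour states}\\[1mm]
The rule could fail if the open constituents reached a state in which
no pair is ever found in a singlet. Such states are the traceless
tensors, whose multiplets are classically known \cite{Koike}. We need
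a quantitative version of that result.

\begin{lem}\label{gap}
Every multiplet $w$ of $a$ quarks and $b$ antiquarks has
$|w|\le a+b$. If $|w|<a+b$, then $\sum_{i,j}P_{ij}\ge1/N$ on all
states with this label.
\end{lem}
\begin{pf}
Each weight is a sum of $a$ coordinate unit vectors minus $b$ such
vectors, which gives the first claim. The $U(N)$ Casimir operator
$\Omega=\sum_{k,l}E_{kl}E_{lk}$ has the eigenvalue
\begin{equation}\label{cas}
 c(w)=\sum_kw_k^2+\sum_{k<l}(w_k-w_l).
\end{equation}
The Fierz identity gives
$2N\sum_{i,j}P_{ij}=\Omega_q+\Omega_{\bar q}-\Omega$, where $\Omega_q$
acts on the quarks only and $\Omega_{\bar q}$ on the antiquarks only.
Decompose the quarks into multiplets $\alpha$, with all
$\alpha_k\ge0$, and the antiquarks into multiplets $\beta$, with all
$\beta_k\le0$. On a component $w$ of their product the eigenvalue is
\begin{equation}
 c(\alpha)+c(\beta)-c(w)
 =\big[c(\alpha+\beta)-c(w)\big]-2\alpha\cdot\beta .
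\end{equation}
The top component $\alpha+\beta$ of a tensor product has a strictly
larger Casimir than any other. Both terms on the right are thus
non-negative. They vanish together only if $w=\alpha+\beta$ and
$\alpha,\beta$ have disjoint supports, and then $|w|=a+b$. Finally,
$c(w)\equiv N\sum_kw_k \pmod 2$, so the eigenvalue is an even integer.
If it is not zero, it is at least $2$. \qed
\end{pf}

For comparison, call a prescription {\it local} if it treats the cells
in the same order, removes only singlet pairs, and acts on the open
constituents of each cell only with operators that commute with their
total colour charge.

\begin{thm}\label{complete}
Let $\rho$ be any density matrix supported on the singlets of $n$
quarks and $n$ antiquarks, and choose any family of cells.
\begin{itemize}
\item[(i)] With probability one, the rule ends in a complete pairing
 $\sigma$. Its probability is ${\rm tr}(\rho E_\sigma)$, where the
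 operators $E_\sigma\ge0$ are independent of $\rho$ and sum to one on
 the singlets. Until a cell is finished, each pass through a list of
 $L$ pairs yields a cluster with probability at least $1/(NL^2)$.
\item[(ii)] The labels $w_A$ are distributed as if they had been
 measured directly in $\rho$.
\item[(iii)] Under any local prescription, the number of constituents
 left open by a cell $A$ is stochastically at least $r_A$.
\end{itemize}
\end{thm}
\begin{pf}
Tests and removals of singlets inside $A$ conserve $w_A$. By Lemma
\ref{gap}, the number of open constituents cannot fall below $|w_A|$.
Suppose it is larger. By linearity we may take a normalized pure state
$\psi_0$ of the event. Number the listed pairs $1,\dots,L$ and put
$\psi_k=(1-P_k)\psi_{k-1}$. The probability that some test succeeds is
$p=\sum_k\|P_k\psi_{k-1}\|^2$. Since
$\psi_0-\psi_{k-1}=\sum_{l<k}P_l\psi_{l-1}$,
\begin{equation}
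 \|P_k\psi_0\|\le\sum_{l\le k}\|P_l\psi_{l-1}\|\le\sqrt{Lp}.
\end{equation}
Lemma \ref{gap} now gives $1/N\le\sum_k\|P_k\psi_0\|^2\le L^2p$. Every
cell is therefore finished with probability one. The whole event has
$w=0$, so nothing stays open. Each finite record of outcomes
corresponds to a product $X$ of projectors. Let $E_\sigma$ be the sum
of $X^\dagger X$ over the records ending in $\sigma$. This proves (i).

Clusters formed inside $A$ are singlets, so step (a) is the same as
measuring the multiplet of all constituents of $A$. The corresponding
projectors commute with all earlier operations, since these take place
in cells inside $A$ or disjoint from it. They can thus be moved to the
beginning, which proves (ii).

For any other local prescription, insert this measurement just after
$A$ has been treated. By the same argument its outcome has the
distribution in (ii). By Lemma \ref{gap}, at least $|w_A|$
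constituents are open. This proves (iii). \qed
\end{pf}

The rule thus neutralizes as many constituents in each cell as colour
conservation allows.
\\[2mm]
{\it 3.1.2\quad Angular-ordered showers}\\[1mm]
In general, simulating the tests requires a state vector of
exponential size. For an angular-ordered shower this can be avoided.
Count the forced gluon splittings as branchings, and let the
descendants of each line form a cell. Above the level of whole jets,
the cells are arbitrary.

\begin{thm}\label{tree}
In an angular-ordered shower, each quark line leaves one open quark,
each antiquark line one open antiquark, and each gluon line one open
pair. Clusters are formed as follows.
\begin{itemize}
\item[(i)] At $g\to q\bar q$, none is formed.
\item[(ii)] At $g\to gg$, let the daughters leave $q_1\bar q_1$ and
 $q_2\bar q_2$. The cluster is $q_2\bar q_1$ or $q_1\bar q_2$, each
 with probability $1/2$.
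\item[(iii)] At $q\to qg$, let the daughters leave $q_0$ and
 $q_1\bar q_1$. The cluster is $q_0\bar q_1$ with probability
 $N^2/(N^2+1)$ and $q_1\bar q_1$ with probability $1/(N^2+1)$. The
 same holds for antiquark lines after conjugation.
\end{itemize}
These choices are independent of each other and of $\rho_H$. When all
jets have been treated, the open constituents are in the state
$\rho_H$, with its gluons split.
\end{thm}
\begin{pf}
We show by induction from the leaves that, for each record of
outcomes, the tensor of a subtree is replaced by a product of singlets
times $\delta_{ik}$ for a quark line, or times $\sqrt2\,t^c_{ij}$ for
a gluon line. The coefficient does not depend on the parent's colour
$k$ or $c$. By Schur's lemma the normalized vertex tensors are
isometries. The squared coefficient is therefore the probability of
the record, and the rest of the state is unchanged. This gives the
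independence and the last claim. Step (a) has a certain outcome, the
multiplet of the parent line, and case (i) is immediate.

In case (ii), write $f^{abc}t^a=-i[t^b,t^c]$ and apply the Fierz
identity. The $1/N$ terms cancel, leaving
\begin{equation}
 f^{abc}t^a_{i_1j_1}t^b_{i_2j_2}
 =\frac i2\Big(t^c_{i_1j_2}\delta_{i_2j_1}
              -\delta_{i_1j_2}t^c_{i_2j_1}\Big).
\end{equation}
The pair $q_2\bar q_1$ is a singlet in the first term and in the
adjoint in the second. The two terms are therefore exactly orthogonal,
and their norms are equal. The two mixed pairs head the list. The
first test succeeds with probability $1/2$, and if it fails the second
succeeds with certainty. The remaining tensor is $t^c$ either way.

In case (iii), put $e_0=\delta_{i_0j_1}\delta_{i_1k}/\sqrt N$ and
$e_1=\delta_{i_1j_1}\delta_{i_0k}/\sqrt N$. Let $P_0$ and $P_1$ test
$q_0\bar q_1$ and $q_1\bar q_1$. Then $P_0e_0=e_0$ and
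$P_0e_1=e_0/N$, and likewise with $0\leftrightarrow1$. The vertex
$t^a_{i_0k}t^a_{i_1j_1}$ is proportional to the unit vector
$\phi_0=(e_0-e_1/N)/\sqrt{1-\epsilon}$, where $\epsilon=1/N^2$. Define
$\phi_1$ by $0\leftrightarrow1$. Then
\begin{equation}
 P_0\phi_0=\sqrt{1-\epsilon}\;e_0,\qquad (1-P_0)\phi_0=-\phi_1/N .
\end{equation}
Each test succeeds with probability $1-\epsilon$, and a failure
exchanges the roles of the two quarks. As $P_0$ comes first, the
cluster $q_1\bar q_1$ has probability
$(1-\epsilon)(\epsilon+\epsilon^3+\cdots)=1/(N^2+1)$. The remaining
quark carries the colour $k$. \qed
\end{pf}

One random number per branching therefore suffices. What remains
involves at most $2n_H$ constituents, whatever the shower multiplicity
is.

The ratio of the probabilities in (iii) is $1/N^2$, the colour factor
assumed in \cite{WKS}. Here it follows from the rule, and it is absent
at three-gluon vertices. The pair $q_1\bar q_1$ initially has no
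singlet component, as stressed in \cite{Bierlich}. It acquires one
only through a failed test on its neighbour.

One may also choose not to remove $q_1\bar q_1$ in (iii) and to go on
testing. The state before each test $P_0$ is then $e_1$ or $\phi_0$,
so this test succeeds with probability at least $1/N^2$. This variant
is local and ends in a planar pairing with probability one. Hence, for
given momenta, {\it the planar cluster-mass spectrum of an
angular-ordered shower off a $q\bar q$ pair is realized exactly at
every $N$}, with both orientations of each three-gluon vertex equally
likely.
\\[4mm]
{\it 3.2\quad Results for the full-colour soft shower}\\[3mm]
The state produced by (\ref{master}) is not a single tree, and its
momentum distribution differs from that of the dipole cascade.
However, Theorem \ref{complete} reduces the problem to the multiplets
of the cells, and these are controlled by a two-point function.
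\\[2mm]
{\it 3.2.1\quad Colour flux through a boundary}\\[1mm]
The colour-charge correlator is known to obey the linear BFKL equation
for any $N$; see \cite{HIMS} for small-$x$ evolution and \cite{MM} for
the relation to jets. We derive the form needed here. For a bounded
symmetric function $f$, put
$O_f=-\sum_{i<j}f(x_i,x_j)\,T_i\cdot T_j$. Let $n_{\rm cl}$ and
$n_{\rm dip}$ be the numbers of clusters and of dipoles.

\begin{lem}\label{linear}
In the soft shower,
\begin{equation}\label{corr}
 \av{O_f}=C_F\Big\langle\sum_{\rm dipoles}f\Big\rangle_{\rm LC},
 \qquad
 \av{n_{\rm cl}}-1=\frac{2C_F}N\big(\av{n_{\rm dip}}_{\rm LC}-1\big).
\end{equation}
\end{lem}
\begin{pf}
Equation (\ref{master}) gives
\begin{equation}\label{heis}
 \partial_t\av{O_f}=-\int\mu_t(dy)\Big\langle
 \tfrac12[G^a,[G^a,O_f]]
 +\sum_jf(y,x_j)F^c_{ab}G^aT^c_jG^b\Big\rangle .
\end{equation}
For each $a$, the charge $T_i^a+T_j^a$ commutes with $T_i\cdot T_j$
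and with $T_i^a$. Therefore
\begin{equation}
 [G^a,[G^a,T_i\cdot T_j]]=N|K_i-K_j|^2\,T_i\cdot T_j .
\end{equation}
In the second term of (\ref{heis}), the total charge annihilates the
state. We may thus replace $K_i$ by $K_i-K_j$ in both factors $G$,
which then commute with $T_j$. The antisymmetry of $F$ turns their
product into a commutator, and
\begin{equation}
 F^c_{ab}G^aT^c_jG^b\;\to\;
 \frac N2\sum_i|K_i-K_j|^2\,T_i\cdot T_j .
\end{equation}
Together these give $\partial_t\av{O_f}=\av{O_{{\mathcal L}f}}$, where
\begin{equation}
 ({\mathcal L}f)(x,x')=\int\omega_t(x,x';dy)
 \big[f(x,y)+f(y,x')-f(x,x')\big].
\end{equation}
The mean of $\sum f$ in the dipole cascade obeys the same equation.
The operator ${\mathcal L}$ is bounded, and initially
$-T_q\cdot T_{\bar q}=C_F$. The first identity follows. The total
emission rate $\Gamma=\int\mu_t\,G^aG^a$ equals $O_f$ on singlets, with
$f=(2/N)\int\omega_t$. Integration over $t$ gives the second identity,
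because $n_{\rm cl}-1$ is the number $n$ of gluons.

To justify these steps, we check that all moments of $n$ are finite.
Switch off the evolution once $n=n_0$. Call $\sum_ig(x_i)T_i^a$ with
real $|g|\le1$ a smeared charge. Let $B_k(t)$ be the supremum of
$|\av X|$ over products $X$ of at most $2k$ smeared charges. The
commutator of two smeared charges is a combination of smeared charges.
In the analogue of (\ref{heis}) for $X$, sort the terms by the number
of factors $F$ contributed by the new gluon. Terms with none are
double commutators. Terms with one reduce to commutators by
antisymmetry. Terms with two or more have lost at least two factors of
$X$ and gained two factors $G$. So no term has more than $2k$ factors.
The Cauchy--Schwarz inequality bounds each term by a constant times
$B_k$, also when the projector on $n<n_0$ is inserted. By Gronwall's
inequality, $B_k$ and hence $\av{\Gamma^k}$ are bounded independently
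of $n_0$. Finally,
\begin{equation}
 \partial_t\av{(n+1)^k}\le2^k\av{(n+1)^{k-1}\Gamma}
 \le2^k\av{(n+1)^k+\Gamma^k}.
\end{equation}
All moments of $n$ are thus bounded independently of $n_0$. Since
$O_f$ grows at most like $n^2$, we may let $n_0\to\infty$. \qed
\end{pf}

\begin{thm}\label{flux}
Let $A$ be a fixed region of velocity space whose constituents are
used as a cell. Let $\nu_A$ be the mean number of dipoles of the
cascade with exactly one end in $A$. In the soft shower, at most $r_A$
clusters have exactly one constituent in $A$, and
\begin{equation}
 \av{r_A}\le\min\Big\{\kappa\,\nu_A,\;\sqrt{(N^2-1)\nu_A+1}\Big\}.
\end{equation}
Here $\kappa=4C_F/N<2$ for any $N$, and $\kappa=6/5$ may be taken for
$N=3$.
\end{thm}
\begin{pf}
A cluster that crosses the boundary is formed in a larger cell, so it
uses a constituent left open by $A$. Let $T_A$ be the total charge in
$A$. For $f(x,x')=|1_A(x)-1_A(x')|$, colour conservation gives
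$O_f=T_A^2$. By Lemma \ref{linear},
\begin{equation}\label{area}
 \av{T_A^2}=C_F\,\nu_A .
\end{equation}
By Theorem \ref{complete}(ii), it remains to compare $|w|$ with the
eigenvalue $T^2=\frac12[c(w)-\Delta^2/N]$, where $\Delta=\sum_kw_k$.
Both constituents of a gluon lie on the same side of the boundary, so
$|\Delta|\le1$. From (\ref{cas}),
$|w|^2\le N\sum_kw_k^2\le2NT^2+1$. Together with (\ref{area}) and
Jensen's inequality, this gives the square-root bound.

For the linear bound, take $w\ne0$ and, by conjugation,
$\Delta\in\{0,1\}$. Let $w$ have $n_+$ positive entries with sum $a$
and $n_-$ negative entries with sum $-b$. Then $a-b=\Delta$,
$n_++n_-\le N$ and $n_+\le a$. Consequently
\begin{equation}
 \sum_{k<l}(w_k-w_l)\ge a(N-n_+)+b(N-n_-)
 \ge bN+\Delta(N-a)\ge a(N-1).
\end{equation}
Since $a\ge|w|/2$ and $\sum_kw_k^2\ge|w|$, we find
$2T^2\ge|w|(N+1)/2-1/N\ge N|w|/2$. This gives $\kappa=4C_F/N$.

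For $N=3$, put $l=w_1-w_2$ and $m=w_2-w_3$. Then
$T^2=l+m+(l^2+m^2+lm)/3$. The condition $|\Delta|\le1$ implies
$w_1\ge0\ge w_3$, so $|w|=l+m+|w_2|$. If $w_2=0$, then
$T^2\ge4|w|/3$. Otherwise we may assume $w_2\ge1$ by conjugation. Then
$m=l+3w_2-\Delta\ge2w_2\ge2$, and
\begin{equation}
 T^2\ge\tfrac43l+\tfrac53m\ge\tfrac{10}9\big(l+\tfrac32m\big)
 \ge\tfrac{10}9|w| .
\end{equation}
This gives $\kappa=\frac9{10}C_F=\frac65$. \qed
\end{pf}

Where many dipoles overlap, the flux at finite $N$ is thus much
smaller than the planar one. The square-root behaviour is familiar
from the random-walk model of colour ropes \cite{BNK}. Here it is an
upper bound for the correlated colours produced by the shower.
\\[2mm]
{\it 3.2.2\quad Cluster masses}\\[1mm]
To pass from boundaries to masses, we need cells such that the number
of boundaries between two velocities measures their relative rapidity.
We adapt the randomly shifted grids used in geometric algorithms
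\cite{Arora}. Write $h=1/x^+$ and $z=x_\perp/x^+\in{\mathbb R}^2$,
where $x^+=x^0+x^3$. Then
\begin{equation}\label{dist}
 \cosh d=\frac{D^2}{2hh'},\qquad D^2=h^2+h'^2+|z-z'|^2 .
\end{equation}
For every integer $k$, divide the $z$ plane into squares of side
$2^k$, shifted by $\sum_{j<k}2^j\xi_j$. The $\xi_j$ are uniform in
$\{0,1\}^2$, independent of each other and of the event. These grids
are nested, and each is uniformly shifted. A square $S$ of level $k$
defines the region $\{z\in S,\ h<2^k\}$. Any two such regions are
nested or disjoint, and we use them as cells. Almost surely, an event
lies inside one of them and has finitely many distinct cells.

Let $\bar d=\av{\sum_{\rm clusters}d}/\av{n_{\rm cl}}$ be the mean
relative rapidity per cluster. Let $\bar d_{\rm LC}$ be the
corresponding mean for the final dipoles of the cascade.

\begin{thm}\label{precon}
With these cells, every soft shower obeys
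\begin{equation}\label{transfer}
 \bar d\le\gamma\,(\bar d_{\rm LC}+7\ln2)+4\ln2 .
\end{equation}
Here $\gamma=2$ for any $N$, and $\gamma=27/20$ may be taken for
$N=3$. For the eikonal kernel (\ref{eik}) and every $Y$,
\begin{equation}\label{planar}
 \bar d_{\rm LC}\le\ln5+\frac{\bar\alpha}2+\frac{19}{\bar\alpha}.
\end{equation}
For this kernel, the mean of $\ln(M^2/M_0^2)$ per cluster is therefore
at most a constant $C(\bar\alpha)$, independent of the energy and of
$N$. For $u>1$, the fraction of the inclusive cluster spectrum with
$M^2>uM_0^2$ is at most $C(\bar\alpha)/\ln u$.
\end{thm}
\begin{pf}
We begin with the geometry. For two velocities, define $k$ by
$2^{k-1}\le h<2^k$, and $k'$ likewise. Let $k_*$ be the lowest level of
a region containing both. The number of regions containing exactly one
of them is $s=2k_*-k-k'$. Since $D^2\le4\cdot4^{k_*}$ and
$hh'\ge2^{k+k'-2}$, Eq.~(\ref{dist}) gives $\cosh d\le8\cdot2^s$. Hence
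\begin{equation}\label{lower}
 d\le(s+4)\ln2 .
\end{equation}
Conversely, put $\ell=\log_2(2D)$, so that $k,k'\le\ell$. For an
integer $j\ge\ell$, the event $k_*>j$ requires the grid of level $j$ to
separate $z$ from $z'$. Its probability is at most
$\sqrt2\,|z-z'|/2^j\le2^{\ell-j}$. The average of $k_*$ over the shifts
is thus at most $\lceil\ell\rceil+2^{1+\ell-\lceil\ell\rceil}\le\ell+2$.
With $4D^2\le8\cdot2^{k+k'}e^d$, this yields
\begin{equation}\label{upper}
 \av{s}_{\rm shifts}\ln2\le d+7\ln2 .
\end{equation}

For fixed shifts, sum Theorem \ref{flux} over all regions:
\begin{equation}
 \Big\langle\sum_{\rm clusters}s\Big\rangle
 \le\sum_A\av{r_A}\le\kappa\sum_A\nu_A
 =\kappa\Big\langle\sum_{\rm dipoles}s\Big\rangle_{\rm LC}.
\end{equation}
Now average over the shifts, using (\ref{lower}) on the left and
(\ref{upper}) on the right. By (\ref{corr}),
$\av{n_{\rm cl}}\ge(2C_F/N)\av{n_{\rm dip}}_{\rm LC}$. This proves
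(\ref{transfer}) with $\gamma=\kappa N/(2C_F)$.

We turn to (\ref{planar}). A Feynman parameter gives the angular
integral of (\ref{eik}) as
\begin{equation}
 R=\frac{\bar\alpha}2\int_0^1\frac{\zeta^2\,dv}{1+v(1-v)\zeta^2},
 \qquad\zeta=|\vec n_i-\vec n_j|\sinh\eta .
\end{equation}
Thus $R\le\bar\alpha\zeta^2/2$ always, and $R\ge R_0=2\bar\alpha/5$
when $\zeta\ge1$. As a dipole ages, $\ln\zeta$ falls at the rate
$\coth\eta\ge1$. This rate is at most $\sqrt5$ while $\zeta\ge1$,
because then $\sinh\eta\ge1/2$. Let $\zeta_0$ be the value at the
dipole's creation, and let $\tau_0$ be the age at which $\zeta$ would
reach $1$, with $\tau_0=0$ if $\zeta_0\le1$. Then
$\ln\zeta_0\le\sqrt5\,\tau_0$.

A dipole is created at the rapidity $\eta$ of its softer end. Let the
other end have rapidity $\eta+\delta$. Using
$\sinh(\eta+\delta)\le e^\delta(1+\sinh\eta)$, we obtain
\begin{equation}
 \cosh d=\cosh\delta
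 +\tfrac12|\vec n_i-\vec n_j|^2\sinh\eta\,\sinh(\eta+\delta)
 \le e^\delta\big(1+\zeta_0+\tfrac12\zeta_0^2\big).
\end{equation}
It follows that
\begin{equation}\label{three}
 d\le\ln5+2\sqrt5\,\tau_0+\delta .
\end{equation}
Fewer than $2n_{\rm dip}$ dipoles are ever created. Each survives to
the end with probability at most $e^{-R_0\tau_0}$, and
$\tau_0e^{-R_0\tau_0}\le1/(eR_0)$. The second term of (\ref{three})
therefore contributes at most $4\sqrt5/(eR_0)$ to $\bar d_{\rm LC}$.

The sum of $\delta$ over all dipoles starts at zero. When a dipole
splits at age $\tau$, this sum increases by $2\tau$. The probability of
splitting at an age greater than $\tau$ is at most $e^{-R_0\tau}$ for
$\tau\le\tau_0$, and at most $(\bar\alpha/4)e^{-2(\tau-\tau_0)}$ for
$\tau>\tau_0$. Integrating over $\tau$, each created dipole adds on
average at most $2(1/R_0+\bar\alpha/8)$ to the sum. The last term of
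(\ref{three}) thus contributes at most $4/R_0+\bar\alpha/2$. Since
$(4+4\sqrt5/e)/R_0<19/\bar\alpha$, Eq.~(\ref{planar}) follows. The
statements on masses follow from (\ref{mass}) and Markov's inequality.
\qed
\end{pf}

The kinematic limit on $d$ is $2Y$, which diverges with the energy.
Theorem \ref{precon} shows that no finite fraction of the clusters
escapes to infinite mass. In this sense, preconfinement holds for
three colours with all soft interferences retained.

\section{Conclusion\label{concl}}
The formation of light clusters does not require the large-$N$ limit
used in \cite{source,WKS}. Local singlet tests resolve any singlet
state of zero baryon number, and they leave the least possible number
of open constituents in every cell. For angular-ordered showers they
reduce to one random choice per branching, with reconnection
probability $1/10$ at quark--gluon vertices for $N=3$ and none at
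three-gluon vertices. The colour state of the hard process is passed
on intact. For the full-colour soft shower, the mean logarithmic
cluster mass is bounded in terms of its planar value, and at fixed
coupling it is bounded for all energies.

The results have limits. Without angular ordering, only this
logarithmic moment is controlled, which is weaker than the power
damping known in the planar theory. The constants in Theorem
\ref{precon} are too large for numerical use at present energies. For
a running coupling, (\ref{transfer}) holds, but the planar bound has to
be supplied separately. Recoil in the soft shower and baryonic
clusters are not treated, and no comparison with data has been made.

\begin{thebibliography}{99}
\bibitem{source} A.~Sch\"alicke, T.~Gleisberg, S.~H\"oche, S.~Schumann,
 J.~Winter, F.~Krauss and G.~Soff, {\it Event generator for particle
 production in high-energy collisions}, hep-ph/0311270.
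\bibitem{WKS} J.~Winter, F.~Krauss and G.~Soff, {\it A modified
 cluster-hadronization model}, hep-ph/0311085.
\bibitem{Webber} B.~R.~Webber, Nucl.\ Phys.\ B 238 (1984) 492.
\bibitem{AV} D.~Amati and G.~Veneziano, Phys.\ Lett.\ B 83 (1979) 87;
 A.~Bassetto, M.~Ciafaloni and G.~Marchesini, Phys.\ Lett.\ B 83 (1979)
 207.
\bibitem{CVolver} R.~\'Angeles Mart\'inez, M.~De Angelis, J.~R.~Forshaw,
 S.~Pl\"atzer and M.~H.~Seymour, {\it Soft gluon evolution and
 non-global logarithms}, arXiv:1802.08531.
\bibitem{Charg} B.~Chargeishvili, {\it A billion colour states: exact
 soft-gluon evolution beyond leading colour for many-jet QCD},
 arXiv:2611.29072.
\bibitem{open} {\it Soft parton showers as open quantum systems with a
 growing tensor network}, arXiv:2612.35011; {\it Full-colour parton
 showers on a quantum computer}, arXiv:2612.35013.
\bibitem{NS} Z.~Nagy and D.~E.~Soper, {\it Parton shower evolution with
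 subleading color}, arXiv:1202.4496, Sec.~8.
\bibitem{HP} J.~Haag and S.~Pl\"atzer, {\it Perturbatively
 orthogonalised colour flows and the structure of full-colour
 resummation}, arXiv:2612.37262.
\bibitem{GKPS} S.~Gieseke, P.~Kirchgae{\ss}er, S.~Pl\"atzer and
 A.~Si\'odmok, {\it Colour reconnection from soft gluon evolution},
 JHEP 11 (2018) 149.
\bibitem{Platzer} S.~Pl\"atzer, {\it Colour evolution and infrared
 physics}, arXiv:2204.06956.
\bibitem{ropes} J.~R.~Christiansen and P.~Z.~Skands, arXiv:1505.01681;
 C.~Bierlich, G.~Gustafson, L.~L\"onnblad and A.~Tarasov,
 arXiv:1412.6259.
\bibitem{Bierlich} C.~Bierlich, {\it Colours and flavours: ropes and
 colour reconnection as string multiplets}, arXiv:2611.20705.
\bibitem{CKKW} S.~Catani, F.~Krauss, R.~Kuhn and B.~R.~Webber, JHEP 11
 (2001) 063.
\bibitem{lambda} B.~Andersson, P.~Dahlqvist and G.~Gustafson, Z.\
 Phys.\ C 44 (1989) 455.
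\bibitem{BFN} P.~Bonderson, M.~Freedman and C.~Nayak, Phys.\ Rev.\
 Lett.\ 101 (2008) 010501.
\bibitem{Koike} K.~Koike, Adv.\ Math.\ 74 (1989) 57.
\bibitem{HIMS} Y.~Hatta, E.~Iancu, L.~McLerran and A.~Sta\'sto, {\it
 Color dipoles from bremsstrahlung in QCD evolution at high energy},
 hep-ph/0505235.
\bibitem{MM} G.~Marchesini and A.~H.~Mueller, {\it BFKL dynamics in jet
 evolution}, hep-ph/0308284; H.~Weigert, {\it Non-global jet evolution
 at finite $N_c$}, hep-ph/0312050.
\bibitem{BNK} T.~S.~Bir\'o, H.~B.~Nielsen and J.~Knoll, Nucl.\ Phys.\ B
 245 (1984) 449.
\bibitem{Arora} S.~Arora, J.\ ACM 45 (1998) 753; Y.~Bartal, Proc.\ 37th
 IEEE Symposium on Foundations of Computer Science (1996) 184.
\end{thebibliography}
\end{document}
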